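\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=23mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\bP{\mathbf P}
\def\bE{\mathbf E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\one{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Generic homogenization of biased convolution type operators\\ in random media of arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study parabolic equations for non-symmetric convolution type operators in time-independent random media in dimension $d\ge2$. The media are Lipschitz functionals of Gaussian fields with a finite range of dependence. We impose no condition on the contrast, the symmetry or the mean drift. We prove that homogenization in moving coordinates holds, with a non-zero effective velocity and a positive definite effective matrix, for a set of media that is open and dense in the uniform norm. In particular, an arbitrarily small uniform perturbation of the jump rates makes the corresponding jump process ballistic.
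\end{abstract}

\section{Introduction}

We are concerned with the large scale behaviour of the equation $\partial_tu=\mathcal Lu$, where
\begin{equation}\label{L}
(\mathcal Lu)(x)=\int_{\R^d}a(x-y)\,\mu(x,y)\,(u(y)-u(x))\,dy ,
\end{equation}
and $\mu$ is a stationary random field bounded between two positive constants. Neither $a$ nor $\mu$ is symmetric.

For periodic $\mu$, Piatnitski and Zhizhina \cite{PZ1} showed that the diffusively rescaled solutions, viewed in a frame moving with a constant effective velocity, converge to a solution of a heat equation. Operator estimates were obtained in \cite{PSSZ}, and media that are periodic in space and random in time were treated in \cite{PZ3}. The proof in \cite{PZ1} rests on a positive solution of the adjoint cell problem. For media that are random in space, homogenization was proved in \cite{PZ2} in the symmetric case, where this solution is explicit. Without symmetry no such solution is available. The problem then becomes that of a non-reversible random walk in random environment, for which the central limit theorem is a long-standing open question.

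Let us recall what is known for lattice walks and for diffusions with a random drift. Apart from models with a special structure, such as balanced or divergence free ones, there are two main groups of results. The first concerns small isotropic perturbations of a homogeneous medium in dimension $d\ge3$, see \cite{BK,SZt}. The second assumes a ballisticity condition, such as Sznitman's condition $(T')$, see \cite{Sz1,Sz2,BDR,BZ,RS} for walks and \cite{Sh,Sc,Go} for diffusions. It was shown recently that for uniformly elliptic i.i.d.\ lattice environments this condition is equivalent to directional transience \cite{O1,RRSW}, and that directional transience obeys a zero-one law \cite{O2}. These results do not say how large the class of ballistic media is. In particular, they leave room for an open set of strongly disordered media in which the process is trapped or behaves anomalously.

We prove that there is no such open set in the class of finite range Gaussian media described below. Every such medium is a uniform limit of media for which homogenization in moving coordinates holds and is stable under perturbations, see Theorem \ref{main}. To our knowledge this is the first homogenization result that covers a dense set of non-reversible media of arbitrary contrast.

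The proof treats the perturbation of the rates as a control of small strength $s$, which is used to push the process in a direction $\ell$. It is easy to gain a macroscopic mean displacement from a \emph{typical} starting point. The difficulty is to gain from \emph{every} point, since the process might spend all its time in a thin exceptional set. We exclude such sets in Proposition \ref{key}, which is the core of the paper. The derivative of the gain in $s$ bounds the total influence of the medium on the gain. It follows that an almost worst starting point can be selected without looking at the medium in a certain grid of thick walls. The process started there has to cross a wall. An entropy argument and a deformation of the medium then show that a small gain at this point forces a small average gain in a large cube inside the wall, which contradicts a sharp threshold estimate.

Several tools are adapted from earlier work. The use of a small increment of $s$ is akin to sprinkling in percolation \cite{GM}, and revealing the medium along a path recalls \cite{OSSS}. Lemma \ref{threshold} follows the hypercontractive method of \cite{KKL,Ta}, see \cite{KMS,CL} for the Gaussian case. Sections \ref{s_exit}--\ref{s_hom} follow the established scheme for ballistic walks: exit and trap estimates \cite{Sz1,Sz2}, regeneration times \cite{SZe,CZ,Sh}, and a bound for the variance by the intersections of two paths \cite{BZ,RS}. We include the proofs, because the published statements do not cover our processes.

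\section{Problem setup and main results}

Let $d\ge2$. We write $B_r(x)$ for open balls, $B_r=B_r(0)$ and $Q_r=(-r,r)^d$. The cubes $\square_z=z+[0,1)^d$, $z\in\Z^d$, are called \emph{cells}. The jump kernel is fixed and satisfies
\begin{equation}\label{a}
a\in C(\R^d),\qquad a\ge0,\qquad a(0)>0,\qquad \operatorname{supp}a\ \text{ is compact}.
\end{equation}

Let $W^1,W^2,\dots$ be independent white noises on $\R^d$, defined on a space $(\Omega,\PP)$. Consider a Gaussian field $g=q*W$, where $W=(W^1,\dots,W^n)$ and $q$ is a smooth compactly supported matrix function. A \emph{medium} is a random function
\begin{equation}\label{mu}
\mu(x,y)=F\big(y-x,\ g(x+\cdot)|_{\overline B_\rho},\ g(y+\cdot)|_{\overline B_\rho}\big),
\qquad 0<\alpha_1\le F\le\alpha_2<\infty ,
\end{equation}
where $F$ is Lipschitz continuous, the last two arguments being equipped with the uniform norm. A basic example is $\mu(x,y)=F(g(x),g(y))$. Let $\mathcal M$ be the set of all media, with arbitrary $n,q,\rho,F,\alpha_1,\alpha_2$. Each medium is stationary and has a finite range of dependence. We use the distance
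$$
\|\mu-\mu'\|=\operatorname*{ess\,sup}_{\Omega}\ \sup_{x,y}|\mu(x,y)-\mu'(x,y)| .
$$

For $\varphi\in L^2(\R^d)$ let $u^\eps$ solve
\begin{equation}\label{Peps}
\partial_tu^\eps(x,t)=\frac1{\eps^{d+2}}\int_{\R^d}a\Big(\frac{x-y}\eps\Big)\mu\Big(\frac x\eps,\frac y\eps\Big)\big(u^\eps(y,t)-u^\eps(x,t)\big)dy,\qquad u^\eps(\cdot,0)=\varphi .
\end{equation}
We say that $\mu$ \emph{admits homogenization with velocity} $b\in\R^d$ if there is a deterministic positive definite matrix $\Theta$ such that for all $\varphi\in L^2(\R^d)$ and $T>0$
\begin{equation}\label{hom}
\lim_{\eps\to0}\ \sup_{0\le t\le T}\EE\,\Big\|u^\eps\Big(\cdot+\frac b\eps\,t,\ t\Big)-u^0(\cdot,t)\Big\|^2_{L^2(\R^d)}=0,
\end{equation}
where $\partial_tu^0=\Theta\cdot\nabla\nabla u^0$ and $u^0(\cdot,0)=\varphi$.

\begin{theorem}\label{main}
Let $a$ satisfy \eqref{a}, let $\mu\in\mathcal M$, and let $0<\delta\le\alpha_1/2$. Then there is $\mu^*\in\mathcal M$ with $\|\mu^*-\mu\|\le\delta$ such that every $\tilde\mu\in\mathcal M$ with $\|\tilde\mu-\mu^*\|\le\delta/2$ admits homogenization with a velocity $b\ne0$. Moreover, the jump process $X(t)$ in the medium $\tilde\mu$ satisfies $X(t)/t\to-b$ almost surely.
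\end{theorem}

Taking the union of the interiors of these balls we obtain the following statement.

\begin{corollary}
The media that admit homogenization with a non-zero velocity contain an open dense subset of $\mathcal M$. In particular, the media in which the process is recurrent, or has zero velocity, form a nowhere dense set.
\end{corollary}

\begin{remark}
The theorem does not decide whether a given medium, for instance an isotropic one, admits homogenization. The range of dependence of $\mu^*$ is finite, but it is larger than that of $\mu$ and depends on $\delta$. We make no claim of density among media of a fixed range.
\end{remark}

From now on $\mu$ and $\delta$ are fixed. Positive constants $c,C$ may depend on $d,a,\mu,\delta$ and on other fixed parameters, but never on the length scales.

\section{Controlled jump chains}\label{s_control}

Fix $r\ge\sqrt d$ with $\operatorname{supp}a\subset B_r$, and put $r_1=r+1$. After a linear change of time we may assume that $2\alpha_2a\le|B_{r_1}|^{-1}$. Choose $\kappa,r_0\in(0,1)$ with $\alpha_1a\ge4\kappa$ on $B_{r_0}$. A Borel kernel $k$ is \emph{admissible} if
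$$
\kappa\,\one_{\{|x-y|<r_0\}}\le k(x,y)\le|B_{r_1}|^{-1}\one_{\{|x-y|<r_1\}} .
$$
It defines a Markov chain $X_n$ with transition operator
$$
\Pi_kf(x)=f(x)+\int k(x,y)(f(y)-f(x))\,dy .
$$
We write $P_x,E_x$ for the law of the chain in a fixed realization of the medium, and $\bP,\bE$ for the law averaged over the medium. The exit time from $U$ is $T_U$. The lower bound on $k$ gives three elementary facts.
\begin{itemize}
\item[(E1)] For all $x,y$ there is $n\le C(1+|x-y|)$ such that the law of $X_n$ under $P_x$ dominates $e^{-C(1+|x-y|)}$ times the Lebesgue measure on $B_1(y)$.
\item[(E2)] For a ball $B$ there are $n$ and $c$, depending on its radius, such that the chain started in $B$ and killed outside $B$ has at time $n$ a law that dominates $c$ times the Lebesgue measure on $B$.
\item[(E3)] The mean exit time from a cube of side $L\ge1$ is at most $e^{CL}$.
\end{itemize}
They remain true if the admissible kernel is chosen anew at each step.

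Let $k^0(x,y)=a(x-y)\mu(x,y)$. For $0\le s\le\kappa$ define
$$
\cK_s=\big\{k\ge0:\ |k(x,y)-k^0(x,y)|\le s\,\one_{\{|x-y|<r+s\}}\big\}.
$$
All these kernels are admissible. A \emph{strategy} selects at each step a row $k(X_n,\cdot)$ with $k\in\cK_s$. It may use the past of the chain and the whole medium. For a cube $U$ and a vector $\ell\in\{\pm e_1,\dots,\pm e_d\}$ we define the \emph{gain}
$$
w_s^U(x)=\sup E_x\big[\ell\cdot(X_\tau-x)\big],
$$
where the supremum is over strategies and stopping times $\tau\le T_U$. The gain is non-negative, non-decreasing in $s$, and zero outside $U$.

By (E3), a power of the Bellman operator is a contraction, so standard dynamic programming applies, see \cite{BS}. The function $V(x)=\ell\cdot x+w^U_s(x)$ solves
\begin{equation}\label{bellman}
V(x)=\max\Big\{\ell\cdot x,\ \sup_{k\in\cK_s}\Pi_kV(x)\Big\},\qquad x\in U .
\end{equation}
The supremum is attained by the Borel kernel that is maximal where $V(y)>V(x)$ and minimal elsewhere. It is optimal to use this kernel and to stop when the gain vanishes. Likewise, the probability of leaving $U$ through a given set is minimized by a single kernel from $\cK_s$. By (E3), the gain is a Lipschitz function of $s$ and $g$, with a constant depending on the size of $U$.

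\begin{lemma}\label{harnack}
Let $B=B_\rho(x)$ and $B'=B_{\rho+r_1}(x)$. If $B'\subset U$, then $\sup_Bw^U_s\le C_\rho(\inf_Bw^U_s+1)$. If $k$ is admissible, $v\ge0$, and $\Pi_kv=v$ in $B'$, then $\sup_Bv\le C_\rho\inf_Bv$.
\end{lemma}

\begin{proof}
Write $w=w_s^U$. Since $\Pi_{k^0}V\le V$ in $U$, (E2) gives $\int_{B'}w\le C(\inf_Bw+1)$. If $y\in B$ and $w(y)>0$, then $\int k(y,y')(V(y')-V(y))dy'=0$ for some $k\in\cK_s$. Hence $w(y)\le C\int_{B'}w+C$. The proof for $v$ is the same, without the additive constants.
\end{proof}

\begin{lemma}\label{local}
{\rm(i)} If two realizations of $k^0(x,\cdot)$ coincide for $x\notin N$, then the corresponding gains satisfy $\sup(w-\hat w)\le\sup_Nw$.

{\rm(ii)} Let admissible kernels $k(x,\cdot)$ and $\hat k(x,\cdot)$ coincide for $x\notin B_\rho(z)$, and let $B_{\rho+2r_1}(z)\subset U$. Let $v(x)$ and $\hat v(x)$ be the probabilities that the two chains started at $x$ leave $U$ through a set $\Gamma$. Then $\hat v\le C_\rho v$.
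\end{lemma}

\begin{proof}
(i) Follow the optimal strategy for $w$, but stop on entering $N$.

(ii) Put $B'=B_{\rho+r_1}(z)$ and $B''=B_{\rho+2r_1}(z)$. Start the first chain uniformly in $B'$, and let $G$ be the density of its mean occupation measure before $T_U$. For a.e.\ $y\in B'$,
$$
G(y)\int k(y,y')\,dy'=|B'|^{-1}+\int G(y')k(y',y)\,dy' .
$$
Since $\int_{B''}G\ge1$, we get $G\le C\int_{B''}G$ on $B'$. By (E2), also $G\ge c\int_{B''}G$ on $B'$.

For $y\in B'$ let $e(y)$ be the probability that the chain leaves $B'$ at the first step and does not return before $T_U$. Let $e_\Gamma(y)$ be the probability that, in addition, $X_{T_U}\in\Gamma$. These functions vanish on $B_\rho(z)$ and are the same for both chains. Decomposing according to the last visit to $B'$, we obtain $\int_{B'}Ge=1$ and $\int_{B'}Ge_\Gamma=|B'|^{-1}\int_{B'}v$. By Lemma \ref{harnack}, $v$ is therefore comparable on $B'$ with $\int e_\Gamma/\int e$. The same holds for $\hat v$. The Markov property at the entrance to $B'$ extends the inequality to all points.
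\end{proof}

\begin{lemma}\label{typical}
For $0<s\le\kappa$ and $L\ge r_1$ there is a vector $\ell$ such that $\EE\,w_s^{Q_L}(0)\ge csL$.
\end{lemma}

\begin{proof}
Fix a realization and run the chain with kernel $k^0$. Some coordinate $\xi$ of $X_{T_{Q_L}}/L$ satisfies $E_0\xi^2\ge1/d$, and $|\xi|\le2$. Let $H(x)=1+\theta E_x\xi$, where $|\theta|=cs$ and $\theta E_0\xi\ge0$. For small $c$ the Doob transform $k^0(x,y)H(y)/H(x)$, $x\in Q_L$, is allowed in $\cK_s$. Under it the mean of $\xi$ equals $(E_0\xi+\theta E_0\xi^2)/(1+\theta E_0\xi)$, which is at least $|\theta|/(2d)$ in absolute value. So the sum of the gains over the $2d$ vectors $\ell$ is at least $csL$ in every realization.
\end{proof}

\section{Dependence of the gain on the medium}

Fix $\varrho$ such that $k^0(x,\cdot)$ depends only on the noise in $B_\varrho(x)$. For $h\in L^2(\R^d;\R^n)$ put $|h|_*=\sup_z\|h\|_{L^2(\square_z)}$. Replacing $W$ by $W+h$ changes $k^0$ by at most $C_0|h|_*$. Hence $f_s=w_s^U(x)$ satisfies
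\begin{equation}\label{mono}
f_s(W+h)\le f_{s'}(W)\qquad\text{whenever }\ s+C_0|h|_*\le s'\le\kappa .
\end{equation}
We call a family $(f_s)_{0\le s\le\kappa}$ \emph{monotone} if it satisfies \eqref{mono} and is a bounded Lipschitz function of $s$ and of the restriction of $g$ to a compact set.

Let $D_zf$ be the restriction of the Malliavin derivative of $f$ to $\square_z$, and let $\|D_zf\|$ be its $L^2(\square_z)$ norm. Differentiating \eqref{mono} along a countable dense set of $h$, we find that for every monotone family
\begin{equation}\label{infl}
\sum_z\|D_zf_s\|\le C_0\,\partial_sf_s\qquad\text{for a.e. }(s,W).
\end{equation}
We use three standard Gaussian facts, see \cite{Le}: hypercontractivity of the Ornstein--Uhlenbeck semigroup $\mathsf T_t$, the isoperimetric inequality, and the $L^1$ Poincar\'e inequality. The last one gives
\begin{equation}\label{poinc}
\EE\,\big|f-\EE[f|\cG]\big|\le C\sum_{\square_z\subset A}\EE\|D_zf\|,
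\end{equation}
where $A$ is a union of cells and $\cG$ is generated by the noise outside $A$.

\begin{lemma}\label{threshold}
Let $v_s$ be a monotone family with values in $[0,1]$, and let $f_s$ be the average of its translates by the vectors of $Q_m\cap\Z^d$. Suppose that $\EE v_s\ge\beta\ge1/m$ and $s+\sigma\le\kappa$. Then, for $m\ge C$,
$$
\PP(f_{s+\sigma}\le\beta/4)\le8\beta^{-1}\exp\big(-\sigma(\log m)^{1/4}\big).
$$
The constant $C$ does not depend on the family.
\end{lemma}

\begin{proof}
Let $\Psi$ be smooth and non-increasing, equal to $1$ up to $\beta/4$ and to $0$ from $\beta/2$ on, with $|\Psi'|\le8/\beta$. Put $S=\int_0^\kappa\Psi(f_t)\,dt\in[0,1]$. By \eqref{infl} and stationarity,
$$
\sum_z\|D_zS\|\le C_0,\qquad
\EE\|D_zS\|\le\frac{C}{\beta m^d}\int_0^\kappa\sum_{z'}\EE\|D_{z'}v_t\|\,dt\le\frac Cm .
$$
Let $|\lambda|\le\lambda_0=(\log m)^{1/4}$, $G=e^{\lambda S/2}$ and $\gamma_z=\|D_zG\|$. We start from
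$$
\Var G\le2\int_0^\infty e^{-2t}\sum_z\EE(\mathsf T_t\gamma_z)^2\,dt .
$$
The range $t\le t_0=(\log m)^{-2/3}$ contributes at most $Ct_0\lambda^2\EE G^2$. By hypercontractivity with $p=1+e^{-2t_0}$, the range $t\ge t_0$ contributes at most
$$
\sum_z(\EE\gamma_z^p)^{2/p}\le C\lambda^2e^{\lambda_0}\sum_z(\EE\|D_zS\|)^{2/p}\le C\lambda^2e^{\lambda_0}m^{-\tanh t_0}.
$$
As $\EE G^2\ge e^{-\lambda_0}$, we conclude that $\Var G\le Ct_0\lambda^2\EE G^2$. In other words,
$$
\EE e^{\lambda S}\le(1-Ct_0\lambda^2)^{-1}(\EE e^{\lambda S/2})^2 .
$$
Since $t_0\lambda_0^2\to0$, iteration gives $\EE e^{\pm\lambda_0(S-\EE S)}\le2$. Hence $\PP(S\le s)\,\PP(S\ge s+\sigma)\le4e^{-\lambda_0\sigma}$. Finally, $\PP(S\le s)\ge\PP(f_s\ge\beta/2)\ge\beta/2$, and $f_{s+\sigma}\le\beta/4$ implies $S\ge s+\sigma$.
\end{proof}

In the next two lemmas $\sigma>0$ is fixed, $L$ is large, $A$ and $\cG$ are as in \eqref{poinc}, and
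\begin{equation}\label{norm}
w_s=L^{-1}w_s^{Q_{4L}},\qquad 0\le w_s\le9 .
\end{equation}
The first lemma says that deep inside $A$ the conditional mean of the gain varies slowly, up to a small change of $s$.

\begin{lemma}\label{deform}
Let $\sqrt L\le R\le L$ and $s+\sigma\le\kappa$. There is a random variable $\zeta\ge0$ with $\EE\zeta\le CR/L$ such that
$$
\EE[w_s(y')|\cG]\le\EE[w_{s+\sigma}(y)|\cG]+\zeta
$$
for all $y,y'\in\Z^d$ with $y\in Q_{2L}$, $y+Q_{R/5}\subset A$ and $|y'-y|_\infty\le2R\log^{-2}L$.
\end{lemma}

\begin{proof}
Put $\vartheta=\log^{-2}L$. Take a smooth function $\chi$ supported in $Q_{1/5}$ and equal to $1$ on $Q_{1/10}$. Define
$$
\Xi(x)=x+(y-y')\chi\big((x-y)/R\big).
$$
This diffeomorphism sends $y'$ to $y$ and is the identity outside $y+Q_{R/5}$. Also $|\nabla\Xi-I|+|\nabla^2\Xi|\le C\vartheta$. The formula
$$
W'(f)=W\big((f\circ\Xi^{-1})\,|\det\nabla\Xi^{-1}|^{1/2}\big)
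$$
defines a white noise, which has the same conditional law given $\cG$ as $W$. Let $g'=q*W'$.

The difference $g'(x)-g(\Xi x)$ and its gradient in $x$ are integrals against $W$ of functions with $L^2$ norm at most $C\vartheta$. We use the Gaussian tail bound for suprema and a union bound over $y,y'$. Outside one event $\mathcal E$ of probability at most $e^{-c\log^2L}$ we obtain
$$
|g'-g\circ\Xi|\le\vartheta\log L,\qquad|\nabla g|\le\log L\qquad\text{on }Q_{5L}.
$$
Then $|g'(x+v)-g(\Xi x+v)|\le C/\log L$ for bounded $v$. By \eqref{a} and \eqref{mu},
$$
k^0(x,x';W')-k^0(\Xi x,\Xi x';W)=o(1)
$$
as $L\to\infty$, uniformly in $x\in Q_{4L}$ and $x'$.

The map $\Xi$ takes a chain with kernel $k\in\cK_s(W')$ to a chain with kernel $k(x,x')/|\det\nabla\Xi(x')|$ at the point $(\Xi x,\Xi x')$. Its jumps are shorter than $(1+C\vartheta)(r+s)$. For large $L$ its rows in $Q_{4L}$ are therefore allowed in $\cK_{s+\sigma}(W)$. Since $\Xi$ preserves $Q_{4L}$ and moves points by less than $R$, we get $w_s(y';W')\le w_{s+\sigma}(y;W)+2R/L$ outside $\mathcal E$. Take $\zeta=2R/L+9\PP(\mathcal E|\cG)$.
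\end{proof}

A small gain propagates along the path of the chain, but this path is correlated with the medium. The second lemma replaces the end of the path by a point that is independent of the noise in $A$.

\begin{lemma}\label{decouple}
Let $1/L\le\eta\le1/2$ and $\sigma\le s\le\kappa$. Let $\Gamma$ be a deterministic Borel set such that every path with steps shorter than $r_1$, started at any point $x$, meets $\Gamma$ before leaving $x+Q_{\eta L}$. Suppose that some $\cG$-measurable point $x\in Q_L\cap\Z^d$ satisfies $\EE w_s(x)\le C\eta$. Then
$$
\EE\min_y\EE[w_{s-\sigma}(y)|\cG]\le C\eta^{1/4}\log L,
$$
where the minimum is over $y\in Q_{2L}\cap\Z^d$ with $\square_y\cap\Gamma\ne\emptyset$.
\end{lemma}

\begin{proof}
Run the uncontrolled chain, with kernel $k^0$, from $x$ up to the time $\tau$ at which it meets $\Gamma$. Let $\square_Z$ be the cell containing $X_\tau$. The variable $Z$ takes at most $CL^d$ values.

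\emph{Step 1. The gain near the path.} In a fixed medium,
$$
Y_n=w_s(X_n)+\ell\cdot(X_n-x)/L+\eta,\qquad n\le\tau,
$$
is a supermartingale with $w_s(X_n)\le Y_n\le10$. Therefore $\bP(\max Y_n\ge v)\le C\eta/v$ and $\bE\max Y_n^2\le C\eta$. Let $\Delta$ be the supremum of $w_s$ over the $(2\varrho+\sqrt d)$-neighbourhood of the path. By Lemma \ref{harnack},
\begin{equation}\label{Delta}
\bE\Delta^2\le C\eta .
\end{equation}

\emph{Step 2. Exploration.} Before each step of the chain, we reveal one at a time the noise in those unrevealed cells of $A$ that lie within distance $\varrho$ of the current position. Call these cells $z_1,z_2,\dots$. Let $\cF_0=\cG$. Let $\cF_i^-$ and $\cF_i$ contain $\cG$ and the history of the path and of the revealed noise, just before and just after $z_i$ is revealed. After time $\tau$ we set $\cF_i^-=\cF_i$ equal to the whole history. The number of revealed cells is bounded deterministically. Given any of these $\sigma$-algebras, the unrevealed cells carry independent white noises.

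For $t\in[s-\sigma,s]$ put
$$
M_i(y)=\bE[w_t(y)|\cF_i],\qquad\nu_i(y)=\bP(Z=y|\cF_i),\qquad\nu_i^-(y)=\bP(Z=y|\cF_i^-).
$$
The laws $\nu_i$ and $\nu_i^-$ do not depend on $t$. Since $\bE[w_t(y)|\cF_i^-]=M_{i-1}(y)$, telescoping gives
\begin{equation}\label{tele}
\bE w_t(Z)-\bE\sum_y\nu_0(y)M_0(y)=\sum_i\sum_y\bE\big[(\nu_i(y)-\nu_i^-(y))(M_i(y)-M_{i-1}(y))\big].
\end{equation}
For $\theta\in(0,1)$ we have
$$
|\nu_i-\nu_i^-|\le\theta\nu_i^-+2\theta^{-1}\Big(\sqrt{\nu_i}-\sqrt{\nu_i^-}\Big)^2 .
$$
So the right-hand side of \eqref{tele} is at most $\theta I_1(t)+2\theta^{-1}I_2(t)$ in absolute value, where
$$
I_1=\sum_{i,y}\bE\,\nu_i^-(y)|M_i(y)-M_{i-1}(y)|,\qquad
I_2=\sum_i\bE\,h_i\max_y|M_i(y)-M_{i-1}(y)|,
$$
and $h_i=\sum_y\big(\sqrt{\nu_i(y)}-\sqrt{\nu_i^-(y)}\big)^2\le2$.

\emph{Step 3. The term $I_1$.} Let $\nu^*(y)=\max_i\nu_i^-(y)$. Apply the Poincar\'e inequality in the cell $z_i$, conditionally on $\cF_i^-$, and then \eqref{infl}. This gives
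$$
I_1(t)\le C\sum_y\bE\Big[\nu^*(y)\sum_z\|D_zw_t(y)\|\Big]\le C\sum_y\bE\big[\nu^*(y)\,\partial_tw_t(y)\big].
$$
By Doob's inequality, $\bE[\nu^*(y)|\cG]\le\nu_0(y)(1-\log\nu_0(y))$. Hence $\int_{s-\sigma}^sI_1(t)\,dt\le C\log L$.

\emph{Step 4. The term $I_2$.} The quantity $h_i$ is at most the relative entropy of $\nu_i$ with respect to $\nu_i^-$. The conditional mean of the latter is the mean decrease of the Shannon entropy from $\nu_i^-$ to $\nu_i$. The entropies of the conditional laws of $Z$ form a non-negative supermartingale bounded by $C\log L$. So $\bE[\sum_{j>i}h_j|\cF_i]\le C\log L$ for all $i\ge0$, and $\bE(\sum_ih_i)^2\le C\log^2L$.

Resampling the cell $z_i$ changes the rows of $k^0$ only within distance $\varrho$ of this cell, where $w_t\le w_s\le\Delta$. Applying Lemma \ref{local}(i) in both directions we obtain
$$
\max_y|M_i(y)-M_{i-1}(y)|\le\bE[\Delta|\cF_i]+\bE[\Delta|\cF_i^-].
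$$
The Cauchy--Schwarz and Doob inequalities and \eqref{Delta} now give $I_2(t)\le C\sqrt\eta\,\log L$.

Finally, $\bE w_t(Z)\le\bE\Delta\le C\sqrt\eta$. We integrate \eqref{tele} over $t\in[s-\sigma,s]$, take $\theta=\eta^{1/4}$, and use $w_t\ge w_{s-\sigma}$.
\end{proof}

\section{A lower bound for the gain at all points}

\begin{proposition}\label{key}
Let $0<\sigma\le\kappa/7$, let $L$ be large, and let $\ell$ be given by Lemma \ref{typical} with $s=\sigma$. Then, in the notation \eqref{norm},
$$
\EE\min_{x\in Q_L\cap\Z^d}w_{5\sigma}(x)\ge\eta:=\log^{-8}L .
$$
\end{proposition}

\begin{proof}
Suppose that the inequality fails. Put
$$
\lambda=\eta^{-1}\log L,\qquad\Lambda=\lceil\lambda/\eta\rceil,\qquad R=\lfloor\eta L/(2\Lambda)\rfloor,\qquad m=\lfloor R\log^{-2}L\rfloor .
$$

\emph{Step 1. Selecting a bad point without looking at the walls.} For $1\le j\le\Lambda$ consider the grid of walls
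$$
A_j=\{x:\ \lfloor x_i/R\rfloor\equiv j\!\!\pmod\Lambda\ \text{ for some }i\}.
$$
Each cell belongs to at most $d$ grids. On $Q_L\cap\Z^d$ define the probability vector
$$
\pi_s(x)=e^{-\lambda w_s(x)}/\Sigma_s,\qquad\Sigma_s=\sum_xe^{-\lambda w_s(x)} .
$$
By the chain rule and \eqref{infl},
$$
\sum_z\sum_x\|D_z\pi_s(x)\|\le2C_0\lambda\sum_x\pi_s(x)\,\partial_sw_s(x)=-2C_0\,\partial_s\log\Sigma_s .
$$
The integral of the right-hand side in $s$ is at most $C\lambda$. By \eqref{poinc}, there are therefore deterministic $s\in[4\sigma,5\sigma]$ and $j$ such that, with $A=A_j$ and $\bar\pi=\EE[\pi_s|\cG]$,
$$
\EE\sum_x|\pi_s(x)-\bar\pi(x)|\le C\lambda/\Lambda\le C\eta .
$$
The entropy of $\pi_s$ is at most $C\log L$, so $\sum_x\pi_s(x)w_s(x)\le\min_xw_s(x)+C\eta$. Our supposition now gives
$$
\EE\min_x\EE[w_s(x)|\cG]\le\EE\sum_x\bar\pi(x)w_s(x)\le C\eta .
$$
The minimizer on the left is a $\cG$-measurable point.

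\emph{Step 2. A bad cube inside a wall.} Let $\Gamma$ be the $r_1$-neighbourhood of the union of the middle hyperplanes of the walls of $A$. Lemma \ref{decouple} gives a $\cG$-measurable point $y\in Q_{2L}\cap\Z^d$ with $y+Q_{R/5}\subset A$ and
$$
\EE w_{3\sigma}(y)\le C\eta^{1/4}\log L=C/\log L .
$$
Choose $z\in m\Z^d$ with $|z-y|_\infty\le m$. By Lemma \ref{deform}, the average $f(z)$ of $w_{2\sigma}$ over $(z+Q_m)\cap\Z^d$ satisfies
\begin{equation}\label{contra}
\EE f(z)\le C/\log L .
\end{equation}

\emph{Step 3. There are no bad cubes.} For $x\in Q_{3L}$ we have $w_s(x)\ge L^{-1}w_s^{x+Q_L}(x)$. Apply Lemmas \ref{typical} and \ref{threshold} to the family $w_s^{Q_L}(0)/(2L)$. For each fixed possible value of $z$ we obtain
$$
\PP(f(z)\le c)\le C\exp\big(-\sigma(\log m)^{1/4}\big).
$$
The number of possible values is at most $C(L/m)^d$, which is bounded by a power of $\log L$. So with probability tending to $1$ all these averages exceed $c$. This contradicts \eqref{contra}.
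\end{proof}

We next improve the probability of the good event, at the price of a larger scale.

\begin{proposition}\label{strong}
For every $s\in(0,\kappa]$ there are arbitrarily large $L$, and vectors $\ell=\ell(L)$, such that
$$
\PP\Big(\inf_{x\in Q_1}w_s^{Q_L}(x)\ge1\Big)\ge1-e^{-c\log^2L}.
$$
\end{proposition}

\begin{proof}
Put $\sigma=s/7$ and take $L,\ell,\eta$ from Proposition \ref{key}. We prove the statement at the scale $L'=NL$, where $N=\lceil\log^{20}L\rceil$.

Apply Lemma \ref{threshold} to the family $\frac19\min_{Q_L\cap\Z^d}w_t$, with $m=L/4$ and $\beta=\eta/9$. Except on an event whose probability is smaller than any negative power of $\log L$, some translate of $\min_{Q_L\cap\Z^d}w_{6\sigma}$ by a vector of $Q_{L/4}$ exceeds $\eta/4$. We cover $Q_{L'}$ by $CN^d$ lattice translates of $Q_{L/2}$ and use Lemma \ref{harnack}. This shows that the following event $\mathcal A$ has probability at least $1/2$: for every $x\in Q_{L'}$ there is $z\in\Z^d$ with
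$$
x\in z+Q_L\qquad\text{and}\qquad w_{6\sigma}^{z+Q_{4L}}(x)\ge c\eta L .
$$

On $\mathcal A$, start in $Q_1$ and concatenate the corresponding optimal strategies. Each stage moves the chain by at most $6L$ in the norm $|\cdot|_\infty$ and has mean displacement at least $c\eta L$ in direction $\ell$. At least $N/10$ stages are completed before the exit from $Q_{L'}$. Put
$$
\Gamma=\{y\notin Q_{L'}:\ \ell\cdot y\le2c_1\eta L'\}
$$
with $c_1$ small. By Azuma's inequality, the chain exits through $\Gamma$ with probability at most $\sum_{n\ge N/10}e^{-c\eta^2n}\le e^{-\log^3L}$. A single kernel $k\in\cK_{6\sigma}$ does at least as well from all points of $Q_1$.

By the Gaussian isoperimetric inequality, with probability at least $1-e^{-\frac12\log^2L}$ we can write $W=W'+h$ with $W'\in\mathcal A$ and $\|h\|_{L^2}\le\log L$. Let $k\in\cK_{6\sigma}(W')$ be the kernel just described. At most $C\log^2L$ cells satisfy $\|h\|_{L^2(\square_z)}>\sigma/C_0$. Cover the $\varrho$-neighbourhood of each of them by a ball of fixed radius. Outside these balls the rows of $k$ are allowed in $\cK_{7\sigma}(W)$.

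Let $C_1$ be a large constant. On those balls that meet $Q_{L'-C_1}$, replace the rows of $k$ by the rows of $k^0(W)$. The new kernel is allowed in $\cK_{7\sigma}(W)$ throughout $Q_{L'-C_1}$. By repeated use of Lemma \ref{local}(ii), its chain exits through $\Gamma$ with probability at most $\exp(C\log^2L-\log^3L)$.

Stop this chain when it leaves $Q_{L'-C_1}$. If $\ell\cdot X\le c_1\eta L'$ at that time, then by (E1) it would go on to exit through $\Gamma$ with probability at least $c$. Thus this alternative has probability $O(L^{-2})$, and the mean displacement is at least $c_1\eta L'/2\ge1$.
\end{proof}

\section{Construction of the perturbed medium}

The controls found so far depend on the cube. We now merge them into one stationary medium $\mu^*$.

Given $\mu^*$ and $\ell$, call a kernel \emph{nearby} if it equals $a(x-y)\tilde\mu(x,y)$ for a Borel function $\tilde\mu$ with $|\tilde\mu-\mu^*|\le\delta/2$. If $\|\mu^*-\mu\|\le\delta$, nearby kernels are admissible. We say that $H(L,p)$ holds if there is an event of probability at least $1-p$, determined by the noise in $Q_{5L}$, on which
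$$
E_x\big[\ell\cdot(X_{T_{x+Q_L}}-x)\big]\ge1\qquad\text{for all $x\in Q_L$ and all nearby kernels.}
$$

\begin{proposition}\label{patch}
There are arbitrarily large $L_1$ for which one can find $\ell$ and $\mu^*\in\mathcal M$ such that $\|\mu^*-\mu\|\le\delta$ and $H(L_1,L_1^{-21d})$ holds.
\end{proposition}

\begin{proof}
The number $s$ is chosen in Step 3, independently of the scales. Take $L$ and $\ell$ from Proposition \ref{strong}, and put
$$
L_1=L^{2d+6},\qquad\gamma=L^{-2d-3},\qquad\eps_0=e^{-L_1^2}.
$$

\emph{Step 1. Definition.} Let $\xi=L^{-2}q_0*W^{n+1}$, where $q_0\in C_c^\infty(B_1)$, $\int q_0=1$, and $W^{n+1}$ is a noise not used by $\mu$. Define
\begin{equation}\label{mustar}
V(x)=\ell\cdot x+\sup_{z\in x+Q_{2L}}\big(w_s^{z+Q_L}(x)+\xi(z)\big),\qquad
\mu^*(x,y)=\mu(x,y)+\delta\,\chi\Big(\frac{V(y)-V(x)}{\eps_0}\Big),
\end{equation}
where $\chi(t)=\max(-1,\min(1,t))$. The field $V(x)-\ell\cdot x$ is a fixed Lipschitz functional of $(g,\xi)(x+\cdot)$ on a bounded set. Thus $\mu^*\in\mathcal M$ and $\|\mu^*-\mu\|\le\delta$.

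\emph{Step 2. The good event.} The role of $\xi$ is to exclude long channels on which $V$ is almost constant. Let $\bar V_z$ be the mean of $V$ over $\square_z$. Adding $t\one_{z+Q_{3L}}$ to $W^{n+1}$ adds exactly $tL^{-2}$ to $\bar V_z$. So $\bar V_z$ has a density bounded by $CL^{2+d/2}$. These variables are independent for cells at mutual $|\cdot|_\infty$-distance at least $7L$.

For an integer $J$, consider the event that the following three properties hold.
\begin{itemize}
\item[(a)] Every $x\in Q_{3L_1}$ satisfies $w_s^{z+Q_L}(x)\ge1$ for some $z\in(x+Q_1)\cap\Z^d$.
\item[(b)] $|\xi|\le1/4$ on $Q_{4L_1}$.
\item[(c)] Among any $J$ cells in $Q_{3L_1}$ with mutual distances between $7L$ and $20JL$, there are two with $|\bar V_z-\bar V_{z'}|>\gamma$.
\end{itemize}
Properties (a) and (b) fail with probability smaller than any negative power of $L$. Property (c) fails with probability at most $C_JL_1^d(L^dL^{2+d/2}\gamma)^{J-1}\le C_JL_1^dL^{1-J}$. For a suitable $J=J(d)$ and large $L$, the event has probability at least $1-L_1^{-21d}$. It is determined by the noise in $Q_{5L_1}$. From now on we work on this event.

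\emph{Step 3. A submartingale.} Put
$$
\cO(x)=\int_{B_{r_1}(x)}|V(y)-V(x)|\,dy,\qquad f(x)=\int a(x-y)|V(y)-V(x)|\,dy .
$$
Let $x\in Q_{3L_1}$, and let $z$ attain the supremum in \eqref{mustar} up to an error $\epsilon<1/2$. By (a) and (b), $w_s^{z+Q_L}(x)>0$. Hence $x\in z+Q_L$, and $z$ also competes in the supremum at all points of $B_{r_1}(x)$. By \eqref{bellman}, $\Pi_kV(x)\ge V(x)-\epsilon$ for some $k\in\cK_s$. Letting $\epsilon\to0$ we obtain $(\Pi_{k^0}-I)V\ge-s\cO$.

Let $\Pi$ be the transition operator of a nearby kernel. Since $t\chi(t/\eps_0)\ge|t|-\eps_0$,
$$
(\Pi-I)V\ge-s\cO+\tfrac\delta2f-C\eps_0\qquad\text{in }Q_{3L_1}.
$$
By (E2) there are $m$ and $C_2$, independent of $s$ and $L$, such that
$$
\cO(x)\le CE_x|V(X_m)-V(x)|\le C_2\sum_{j<m}\Pi^jf(x).
$$
Choose $s=\min\{\kappa,\delta/(4mC_2)\}$ and put $\tilde V=V+\frac\delta{2m}\sum_{j<m}\sum_{i<j}\Pi^if$. Then in $Q_{3L_1}$
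\begin{equation}\label{sub}
(\Pi-I)\tilde V\ge-s\cO+\frac\delta{2m}\sum_{j<m}\Pi^jf-C\eps_0\ge s\cO-C\eps_0,\qquad|\tilde V(x)-\ell\cdot x|\le CL .
\end{equation}

\emph{Step 4. Strict drift.} Start the chain at $y\in Q_{2L_1}$. Its exit points from the cubes $y+Q_{8jL}$, $1\le j\le J$, lie in cells to which (c) applies. Moreover, $|V(x)-\bar V_z|\le\cO(x)$ for $x\in\square_z$. Hence, with $\tau=T_{y+Q_{9JL}}$,
$$
\sum_{n<\tau}\big(|V(X_{n+1})-V(X_n)|+\cO(X_n)\big)\ge\gamma .
$$
Since $E_x|V(X_1)-V(x)|\le C\cO(x)$, it follows that $E_y\sum_{n<\tau}\cO(X_n)\ge c\gamma$.

A chain started at $x\in Q_{L_1}$ completes at least $cL_1/L$ such stages before $T=T_{x+Q_{L_1}}$. By \eqref{sub} and (E3),
$$
E_x[\ell\cdot(X_T-x)]\ge c\gamma L_1/L-C\eps_0e^{CL_1}-CL\ge cL^2-CL\ge1 .\qedhere
$$
\end{proof}

\section{Exit estimates}\label{s_exit}

\begin{lemma}\label{boot}
Let $L$ be larger than a constant depending only on $d,\kappa,r_0,r_1$. Suppose that $H(L,p)$ holds, $R\ge L^{20}$ and $pR^d\le1/2$. Then there is an event of probability at least $1-e^{-R/L^6}$, determined by the noise in $Q_{5R}$, on which for all nearby kernels and all $x\in Q_{2R}$
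\begin{equation}\label{cone}
P_x\Big(\ell\cdot(X_n-x)\ge\frac1{4L}\Big(|X_n-x|_\infty-\frac R4\Big)\ \text{ for all }n\le T_{Q_{3R}}\Big)\ge1-e^{-R/L^6}.
\end{equation}
In particular, $H(R,e^{-R/L^6})$ holds.
\end{lemma}

\begin{proof}
Cover $Q_{3R}$ by cubes $z+Q_L$, $z\in L\Z^d$. Call a cube bad if the corresponding translate of the event in $H(L,p)$ fails. Put $m=R/L^5$. Among any $m$ cubes there are $cm$ whose events are independent. So the probability that at least $m$ cubes are bad is at most $(R^dp)^{cm}\le e^{-R/L^6}$. Assume that fewer cubes are bad.

Fix $\ell'=\ell\pm e_i/(4L)$. A \emph{long step} from $y$ runs until the exit from $y+Q_L$. Let $Y$ be its displacement in direction $\ell'$, so that $|Y|\le2L$. If $y$ lies in a good cube, then $E_yY\ge1/2$. For every $y$, (E1) gives $P_y(Y\ge L/2)\ge e^{-C_3L/2}$. With $\theta=cL^{-2}$ it follows that
\begin{equation}\label{two}
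E_y\int_0^Ye^{-\theta v}dv\ge0\ \text{ in good cubes},\qquad E_y\int_0^Ye^{C_3v}dv\ge0\ \text{ everywhere}.
\end{equation}

Let $I\subset\R$ be the $2L$-neighbourhood of the image of the bad cubes under $y\mapsto\ell'\cdot y$. Then $|I|\le CmL$. Take $\psi$ with $\psi'=-C_3$ on $I$ and $\psi'=\theta$ elsewhere, and put $\Phi(t)=\int_t^\infty e^{-\psi(v)}dv$. Since $\psi'\le\theta$, for both signs of $Y$
$$
\Phi(t+Y)-\Phi(t)\le-e^{-\psi(t)}\int_0^Ye^{-\theta v}dv .
$$
If $t=\ell'\cdot y$ with $y$ in a bad cube, this increment equals $-e^{-\psi(t)}\int_0^Ye^{C_3v}dv$. By \eqref{two}, $\Phi(\ell'\cdot X)$ is a supermartingale along the long steps that start in $Q_{3R}$.

For $h>0$ we have $\Phi(t-h)\ge e^{\theta h-CmL}\Phi(t)$. Take $h=R/(32L)$. The maximal inequality shows that $\ell'\cdot(X_n-x)\ge-2h$ for all $n\le T_{Q_{3R}}$, except with probability $e^{-cR/L^3}$. Combining the $2d$ vectors $\ell'$ gives \eqref{cone}. The last assertion follows by stopping at the exit from $x+Q_R$.
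\end{proof}

We now fix $L_1$, $\ell$ and $\mu^*$ from Proposition \ref{patch}, with $L_1$ large. We also fix $\tilde\mu\in\mathcal M$ with $\|\tilde\mu-\mu^*\|\le\delta/2$. From here on $X_n$ is the chain with kernel $a(x-y)\tilde\mu(x,y)$, started at $0$ unless stated otherwise. The constants, including the dependence radius $\varrho$, may depend on $\tilde\mu$. We write $T_R=T_{Q_R}$.

\begin{corollary}\label{Tprime}
For every $\gamma\in(0,1)$ we have $\bP\big(\inf_{n\ge T_R}\ell\cdot X_n\le R^\gamma\big)\le C_\gamma e^{-R^\gamma}$.
\end{corollary}

\begin{proof}
Lemma \ref{boot} gives $H(L,e^{-\sqrt L})$ for $L=L_1^{20}$. It also shows that $H(L,e^{-\sqrt L})$ implies $H(R,e^{-\sqrt R})$ for $L^{20}\le R\le\exp(L^{1/3})$. By induction, $H(L,e^{-\sqrt L})$ holds for all large $L$.

For large $R$ apply \eqref{cone} with $L=\log^3R$, first at $0$ and then at $X_{T_R}$. Except with probability $3\exp(-R\log^{-18}R)$, we get $\ell\cdot X_n\ge R/(8\log^3R)$ for $T_R\le n\le T_{2R}$. It remains to sum over the scales $2^jR$.
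\end{proof}

\section{Regeneration times}

We call $\ell\cdot x$ the \emph{level} of $x$. At each step we toss an independent coin with success probability $\kappa|B_{r_0/4}|$. On success the chain makes a \emph{free step}, which is uniform in $B_{r_0/4}(r_0\ell/2)$. Otherwise it uses the remaining part of its transition law. A free step does not use the medium, and it raises the level by at least $r_0/4$.

Fix an integer $J_0>4(2\varrho+1)/r_0$. A time is a \emph{record} if the level at that time is at least all the earlier levels. Let $\mathcal N$ be the event that the chain never goes below its initial level. Let $\tau_1$ be the first time $n$ such that $n-J_0$ is a record, the last $J_0$ steps are free, and the path after time $n$ belongs to $\mathcal N$. Put $\tau_0=0$, and define $\tau_2,\tau_3,\dots$ by applying the same rule to the shifted path.

The event $\{\tau_i=n\}$ is the intersection of an event determined by the first $n$ steps and the event that the later path belongs to $\mathcal N$. Indeed, on the latter event every earlier candidate that fails does so before time $n$. Given $X_n=x$, the first $n$ steps use only the noise below the level $\ell\cdot x-\varrho$, and the later path uses only the noise above it. By independence and stationarity we obtain the \emph{renewal property}. The path $X_{\tau_i+\cdot}-X_{\tau_i}$, $i\ge1$, has the law $\bP(\cdot|\mathcal N)$. It is independent of the earlier path and of the noise below the level $\ell\cdot X_{\tau_i}-\varrho$.

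\begin{lemma}\label{moments}
We have $\bP(\mathcal N)>0$, and all moments of $\tau_1$ are finite.
\end{lemma}

\begin{proof}
\emph{Step 1. The size of the path.} By Corollary \ref{Tprime}, $\ell\cdot X_n\to\infty$ a.s. So $\bP(\inf_n\ell\cdot X_n\ge-R)>0$ for some $R$. Starting with $\lceil4R/r_0\rceil$ free steps we get $\bP(\mathcal N)>0$. On $\mathcal N^c$ let $M$ be the highest level reached before the level first becomes negative. The corollary gives $\bP(\mathcal N^c,M\ge R)\le C_\gamma e^{-R^\gamma}$.

At a record time make the following trial: check whether the next $J_0$ steps are free and the subsequent path belongs to $\mathcal N$. After a failure is detected, start a new trial at the next record. Given the past, each trial succeeds with the same positive probability. A failed trial raises the record level by at most $C$, or by $C$ plus an independent copy of $M$. Since $t\mapsto t^\gamma$ is subadditive, summing the geometric series gives $\bE\exp(c(\ell\cdot X_{\tau_1})^\gamma)<\infty$ for small $c$. Using Corollary \ref{Tprime} again, we find that for every $\gamma<1$
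\begin{equation}\label{radius}
\bP\Big(\max_{n\le\tau_1}|X_n|_\infty\ge R\Big)\le C_\gamma e^{-R^\gamma}.
\end{equation}

\emph{Step 2. Traps.} Let $\bar x=\bE[X_{\tau_1}|\mathcal N]$, so that $\ell\cdot\bar x>0$. Put $v=\bar x/|\bar x|_\infty$. Since $d\ge2$, we can fix a unit vector $e\perp v$.

Let $l=R^{1/5}$. Call $z\in\R^d$ \emph{regular} if, in the given medium, the chain started uniformly in $B_1(z)$ leaves $z+Q_l$ within distance $l^{3/4}$ of $z+lv$ with probability at least $1/2$. This depends only on the noise in $z+Q_{2l}$. By the renewal property, \eqref{radius} and Kolmogorov's inequality, a point is irregular with probability at most $Cl^{-1/2}$.

For $x\in Q_R\cap\Z^d$ consider the points
$$
z_{ij}=x+ilv+5djle,\qquad0\le i\le4R/l,\quad1\le j\le R^{3/4}.
$$
For fixed $j$, the mean number of irregular points is $O(R^{7/10})$, and the points split into four independent families. So this number exceeds $R^{3/4}$ with probability at most $\exp(-cR^{3/4})$. Different $j$ are independent. Hence, except with probability $CR^d\exp(-cR^{3/2})$, for every $x$ there is a $j$ with at most $R^{3/4}$ irregular points.

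On this event the chain can leave $Q_R$ from any point by visiting the balls $B_1(z_{ij})$ in turn. By (E1), reaching the first ball costs a factor $\exp(-CR^{3/4}l)$ in probability. Passing to the next ball costs $\exp(-Cl^{3/4})$ at a regular point and $\exp(-Cl)$ at an irregular one. By (E3) we may require each passage to take at most $e^{Cl}$ steps. The total cost is $\exp(-CR^{19/20})$. Therefore $\sup_xE_xT_R\le\exp(CR^{19/20})$, and
$$
\bP(T_R>t)\le CR^de^{-cR^{3/2}}+C\exp\big(-te^{-CR^{19/20}}\big).
$$
Take $R=(\log t)^{1.02}$ and use \eqref{radius} with $\gamma=0.99$. We conclude that $\bP(\tau_1>t)$ decays faster than any power of $t$.
\end{proof}

\section{The effective equation. Proof of Theorem \ref{main}}\label{s_hom}

Let $X$ and $X'$ be two chains that are independent given the medium. Let $H_j,H_j'$ be the first times at which their levels are at least $j$. Let $\mathcal H_j$ be generated by the two paths up to these times, and put $\varrho'=2\varrho+\sqrt d$.

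\begin{lemma}\label{separate}
Given $\mathcal H_j$, with probability at least $cn^{-2/3}$ the sets $X[H_{j+C},H_{j+n}]$ and $X'[H'_{j+C},H'_{j+n}]$ are at distance greater than $\varrho'$.
\end{lemma}

\begin{proof}
Suppose first that $|e\cdot(X_{H_j}-X'_{H_j'})|\ge h$. For a large integer $A$, call the stage from level $j$ to level $j+A^2h^2$ \emph{successful} if the following happens. Both chains begin with a fixed number of free steps, which raise their levels by more than $\varrho'+r_1$. For the rest of the stage they do not go below the levels so reached. The two paths stay at distance at least $h/4$ from each other. At the end their $e$-coordinates differ by at least $Ah$.

On this event the two chains use disjoint parts of the noise, which are independent of $\mathcal H_j$. Its probability is therefore the same as for two chains in independent media. Under $\bP(\cdot|\mathcal N)$, the increments of $e\cdot X$ between regeneration times are i.i.d., centred and non-degenerate. By Lemma \ref{moments} and Donsker's theorem, $h^{-1}e\cdot X$, as a function of the level divided by $h^2$, converges to a Brownian motion. A Brownian motion started at a point $\ge1$ stays above $1/2$ up to time $A^2$ and ends above $2A$ with probability at least $c/A$. So for $h\ge h_0(A)$ the stage is successful with probability at least $c/A$, where $c$ does not depend on $A$. Fix $A$ with $c/A\ge A^{-4/3}$.

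By admissibility of the kernel, the chains reach the separation $h_0$ at level $j+C$ with probability at least $c$. Then $k$ successive stages, with $h=h_0,Ah_0,\dots$, are successful with probability at least $A^{-4k/3}$. They cover at least $A^{2k}$ levels. Points of different stages are also separated: after its free steps a chain is more than $\varrho'$ above all earlier points, and during these steps it is within distance $C$ of the end of its previous stage. Take the least $k$ with $A^{2k}\ge n$.
\end{proof}

\begin{lemma}\label{variance}
For every bounded $1$-Lipschitz function $\psi$ we have $\Var\big(E_0\psi(X_n)\big)\le Cn^{3/4}$.
\end{lemma}

\begin{proof}
Let $K=\lceil n^{1/100}\rceil$. Let $\mathcal R$ be the event that $\tau_i-\tau_{i-1}\le K$ for all $i\le Cn$. By Lemma \ref{moments}, $\bP(\mathcal R^c)$ decays faster than any power of $n$. Each regeneration raises the level by at least $1$. So on $\mathcal R$, up to time $n$, the chain falls at most $CK$ below its record level and spends at most $CK$ steps in any slab of levels of bounded width.

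Order the cells of $Q_{Cn}$ by non-decreasing level. Let $\mathcal W_z$ be generated by the noise in the cells up to and including $\square_z$. Let $\sigma_z$ be the first time at which the chain is within distance $\varrho$ of $\square_z$. Let $\tau^z$ be the first $\tau_i$, $i\ge1$, with level at least $\ell\cdot z+\varrho+2$. By the renewal property, $Y=X_{\tau^z+\cdot}-X_{\tau^z}$ is independent of $\mathcal W_z$ and of the path up to $\tau^z$. If $\sigma_z$ is finite, then $\sigma_z<\tau^z$. Hence
$$
\psi(X_n)=\psi(X_n)\one_{\{\sigma_z>n\}}+\psi(X_{\sigma_z}+Y_{n-\sigma_z})\one_{\{\sigma_z\le n\}}+\rho_z,
\qquad|\rho_z|\le C\min(n,\tau^z-\sigma_z)\one_{\{\sigma_z\le n\}} .
$$
The conditional means of the first two terms given $\mathcal W_z$ do not depend on the noise in $\square_z$. On $\mathcal R$ we have $|\rho_z|\le CK\one_{\{\sigma_z\le n\}}$. Summing the squares of the martingale differences, we obtain
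\begin{equation}\label{var}
\Var\big(E_0\psi(X_n)\big)\le\sum_z\EE(E_0|\rho_z|)^2\le CK^2\sum_z\EE P_0(\sigma_z\le n)^2+C=CK^2\,\bE N_n+C .
\end{equation}
Here $N_n$ is the number of cells approached within distance $\varrho$ by both $X$ and $X'$ up to time $n$.

Put $K'=C_4K$, where $C_4$ is a large even integer. Call an integer $j\ge1$ a \emph{contact level} if $X[H_{j-K'},H_j]$ and $X'[H'_{j-K'},H'_j]$ are within distance $\varrho'$. This event belongs to $\mathcal H_j$. Suppose that $\mathcal R$ holds for both chains. Then each cell $\square_z$ counted in $N_n$ makes $\ell\cdot z+K'/2$ a contact level in $[1,Cn]$, and each level arises from at most $CK$ cells.

By Lemma \ref{separate}, after a contact level $j$ there is no contact level in $[j+K'+C,Cn]$ with conditional probability at least $cn^{-2/3}$. So the mean number of contact levels in $[1,Cn]$ is at most $CKn^{2/3}$. Thus $\bE N_n\le CK^2n^{2/3}$, and \eqref{var} completes the proof.
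\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The process generated by \eqref{L} in the medium $\tilde\mu$ is $X(t)=X_{N(t)}$, where $N$ is an independent Poisson process of rate one. Thus $u^\eps(x,t)=E_{x/\eps}\,\varphi(\eps X(t/\eps^2))$.

Let $t_1$ be the time at which $N$ reaches $\tau_1$. Define
$$
b=-\frac{\bE[X_{\tau_1}|\mathcal N]}{\bE[t_1|\mathcal N]},\qquad
\Theta=\frac{\bE\big[(X_{\tau_1}+bt_1)\otimes(X_{\tau_1}+bt_1)\,\big|\,\mathcal N\big]}{2\,\bE[t_1|\mathcal N]} .
$$
We have $\ell\cdot b<0$. The matrix $\Theta$ is positive definite, because $X_{\tau_1}$ has a density conditionally on $t_1$. By the renewal property and Lemma \ref{moments}, the limit theorems for renewal reward processes apply. They give $X(t)/t\to-b$ a.s. They also show that under $\bP$ the process $\eps X(t/\eps^2)+bt/\eps$ converges in law to a Brownian motion with covariance $2\Theta$.

Let first $\varphi\in C_c^\infty(\R^d)$, and put $U^\eps(x,t)=u^\eps(x+bt/\eps,t)$. By stationarity,
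$$
\EE U^\eps(x,t)=\bE\,\varphi\big(x+\eps X(t/\eps^2)+bt/\eps\big).
$$
By Plancherel's theorem this converges to $u^0(\cdot,t)$ in $L^2(\R^d)$, uniformly in $t\le T$. Lemma \ref{variance}, averaged over $N(t/\eps^2)$, gives
$$
\Var U^\eps(x,t)\le C\eps^2(T/\eps^2)^{3/4}\le C\eps^{1/2}
$$
uniformly in $x$ and $t\le T$. By Jensen's inequality we also have
\begin{equation}\label{jensen}
\EE\,U^\eps(x,t)^2\le\bE\,\varphi^2\big(x+\eps X(t/\eps^2)+bt/\eps\big).
\end{equation}
By tightness, the integral of the right-hand side over $\{|x|>R\}$ is small for large $R$, uniformly in $t\le T$ and small $\eps$. Hence $\int\Var U^\eps(x,t)\,dx\to0$ uniformly in $t\le T$. This proves \eqref{hom} for $\varphi\in C_c^\infty(\R^d)$.

Finally, \eqref{jensen} holds for every $\varphi\in L^2(\R^d)$ and gives $\EE\|u^\eps(\cdot,t)\|^2_{L^2}\le\|\varphi\|_{L^2}^2$. The same bound holds for $u^0$. So \eqref{hom} extends to all $\varphi\in L^2(\R^d)$ by density.
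\end{proof}

\end{document}
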